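\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*),noitemsep}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Bit}{Bit}
\DeclareMathOperator{\Prot}{Prot}
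\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coker}{coker}

\title{A Kitaev lattice model for every finite-dimensional Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Kitaev model with topologically invariant protected spaces is constructed for every finite-dimensional Hopf algebra over any field. No pair in involution is needed. Instead, the edges of the graph are directed subject to a parity condition, which amounts to a spin structure. The extended Hilbert space is computed in terms of the Drinfeld and anti-Drinfeld doubles, and the protected spaces are shown to depend only on the genus and the Arf invariant. Fixing the latter to be zero gives invariants of closed oriented surfaces. The same method determines the modules of Halbig and Kr\"ahmer for all involutive Hopf bimodules. An example of dimension $128$ shows that the dependence on the Arf invariant does occur.
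\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Protected spaces beyond semisimplicity}
Kitaev's model \cite{Kit} stores quantum information in the ground state of a system of qudits placed on the edges of a graph in a closed surface. This state space depends on the surface but not on the graph. The model extends from groups to complex semisimple Hopf algebras \cite{BMCA}. Beyond these, the difficulty is that the antipode $S$ need not be an involution.

Halbig and Kr\"ahmer \cite[Theorem~1]{HK} obtained invariants of closed surfaces from every finite-dimensional Hopf algebra $H$ with a \emph{pair in involution}. This is a group-like element $p$ and a character $\chi$ such that
\[
 S^2(h)=\chi^{-1}(h_{(1)})\,p\,h_{(2)}\,p^{-1}\chi(h_{(3)})\qquad\text{for all }h\in H.
\]
Such pairs need not exist \cite{Hal}, and the method of closing boundary components in \cite[\S7.3]{HK} provably requires one. The purpose of this article is to remove the hypothesis.

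\subsection{A brief summary}
Radford's formula provides a pair $(a,\alpha)$ that implements $S^4$ for every $H$. If each edge carries the regular Hopf bimodule, the coaction around a face picks up one factor $S^2$ for every edge traversed in a given direction. We call a Kitaev graph \emph{admissible} if this number is even for every face. Radford's pair then absorbs the defect. An admissible graph $\Gamma$ determines a spin structure on its closed surface, and hence an Arf invariant $\Arf(\Gamma)\in\{0,1\}$.

Let $D=D_0$ be the Drinfeld double and $D_1$ the anti-Drinfeld double of $H$. Write $\LL_n$ for the dual space $D_n^*$ with the coadjoint action of $D$, and set
\[
 \LL_{g,0}=\LL_0^{\otimes g},\qquad \LL_{g,1}=\LL_1\otimes\LL_0^{\otimes(g-1)}.
\]
Let $\DD$ be $D^*$ with its two commuting regular actions, called outer and inner. Finally, $\Bit$ denotes the bitensor product of \cite{HK}.

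\begin{main}[Theorems~\ref{thm:YD}, \ref{thm:structure} and \ref{thm:prot}]\label{main:A}
Let $H$ be any finite-dimensional Hopf algebra over a field $\kk$. Let $\Gamma$ be an admissible Kitaev graph of genus $g$ with $b$ vertices and set of edges $E$.
\begin{enumerate}
\item Local vertex actions and face coactions make $\KK_\Gamma=H^{\otimes E}$ a Yetter--Drinfeld module over $H^{\otimes b}$.
\item There is an isomorphism of Yetter--Drinfeld modules
\[
 \KK_\Gamma\cong\LL_{g,\Arf(\Gamma)}\otimes\DD^{\otimes(b-1)}.
\]
The distinguished copy of $H$ acts and coacts diagonally, using the outer structures of the factors $\DD$. The other $b-1$ copies use the inner structures.
\item For every right-right module-comodule $X$ over $H$, the protected space satisfies
\[
 \Prot_H(\Gamma,X)\cong\Bit\bigl(X,\LL_{g,\Arf(\Gamma)}\bigr).
\]
The subspace of invariant and coinvariant vectors of $\KK_\Gamma$ is isomorphic to $\Hom_D(\kk,\LL_{g,\Arf(\Gamma)})$.
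\end{enumerate}
\end{main}

The edges of every Kitaev graph can be directed admissibly with Arf invariant zero (Proposition~\ref{prop:arf}). With this convention, \emph{every} $H$ yields invariants of oriented surfaces with boundary and of closed oriented surfaces. For complex semisimple $H$, the module $\KK_\Gamma$ is the classical one.

Our second result computes the model of \cite{HK}. It recovers their invariance theorems and adds closed formulas.

\begin{main}[Theorem~\ref{thm:HK}]\label{main:B}
For every involutive Hopf bimodule $M$ there is a Yetter--Drinfeld module $W$ of dimension $(\dim M/\dim H)^2$ such that the extended Hilbert spaces of \cite{HK} are
\[
 \MM_\Gamma\cong W^{\otimes(g+b-1)}\otimes\LL_{g,0}\otimes\DD^{\otimes(b-1)}.
\]
If $M$ is induced by a pair in involution, then $\LL_0\cong\LL_1$, and the protected spaces of \cite{HK} are $\Bit(X,W^{\otimes g}\otimes\LL_{g,0})$.
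\end{main}

One would like the Arf invariant to drop out of Theorem~\ref{main:A} for all $H$. It does not.

\begin{main}[Theorem~\ref{thm:example}]\label{main:C}
There is a complex Hopf algebra of dimension $128$ for which the invariant and coinvariant subspace of the torus has dimension $98$ if $\Arf(\Gamma)=0$ and $97$ if $\Arf(\Gamma)=1$. For a suitable $X$, the spaces $\Prot_H(\Gamma,X)$ also have different dimensions in the two cases.
\end{main}

As in \cite{HK}, invariance is understood up to isomorphism. We do not construct mapping class group actions. We also do not decide whether $\LL_0\cong\LL_1$ forces the existence of a pair in involution.

\subsection{From pivotal elements to spin structures}
Algebraic edge slides and biinvariants were introduced by Meusburger and Vo\ss\ \cite{MV} for pivotal Hopf monoids. Hirmer and Meusburger \cite{HM} proved graph independence for involutive ones. Our slides are a weighted version of those in \cite{MV,HK}.

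Inserting powers of the antipode according to rotation numbers, together with the distinguished group-likes, goes back to Kuperberg's invariants of framed $3$-manifolds \cite{Kup}. Douglas, Schommer-Pries and Snyder \cite{DSS} explain Radford's formula by the belt trick, which makes the appearance of spin structures natural. Spin refinements are also known for certain non-semisimple $\mathfrak{sl}_2$ invariants \cite{BCGP}. The encoding of spin structures by edge directions and Pfaffian signs is familiar from dimer theory \cite{CR}.

Modular functors and string nets for non-pivotal categories exist on framed surfaces \cite{FSS,KST}. On oriented surfaces, the construction in \cite{MSWY} assumes a pivotal structure. The recent one of Ha\"ioun, Stewart and Sytilidis \cite{HSS} assumes a twisted pivotal structure, the categorical counterpart of a pair in involution. Our results concern Hopf algebras only, but cover closed surfaces of all genera without any such assumption.

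\subsection{Structure of the paper}
Section~\ref{sec:graphs} contains the combinatorics. The model is defined in Section~\ref{sec:model} and computed in Section~\ref{sec:boundary}. Section~\ref{sec:closed} treats closed surfaces and the comparison with \cite{HK}. The example is worked out in Section~\ref{sec:example}.

\section{Kitaev graphs and spin structures}\label{sec:graphs}

We describe graphs by words, and allow additional letters called beads. These will later carry Radford's pair, as well as parts of the graph that have already been simplified.

\subsection{Beaded graphs}

\begin{definition}
Consider a finite set of \emph{letters} with an involution $k\mapsto\bar k$, partitioned into $b\geq1$ linearly ordered \emph{vertex words}, one of which is distinguished. The orbits of size two are \emph{edges}, their elements are \emph{half-edges}, and the fixed letters are \emph{beads}.

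Close each vertex word $v$ to a cycle by adding a symbol $*_v=\overline{*_v}$, its \emph{cilium}. Let $\rho$ be the resulting successor permutation and put $\varphi(k)=\overline{\rho(k)}$. These data form a \emph{beaded graph} if the underlying graph is connected and each cycle of $\varphi$ contains exactly one cilium. The letters following $*_v$ in its $\varphi$-cycle form the \emph{face word} of $v$.
\end{definition}

A \emph{direction} declares one end of each edge to be its source and the other its target. A directed graph without beads is a \emph{Kitaev graph}. This is the notion of \cite{HK}, except that we do not number the edges, and we read faces in the order in which their coactions are multiplied. Gluing discs into the faces gives a closed oriented surface $\Sigma$. Its genus $g$ satisfies
\[
 |E|=2(g+b-1).
\]

\subsection{Slides and blocks}
Let $xy$ be consecutive letters of a vertex word. Then $y\neq\bar x$, since otherwise $\varphi(x)=x$. The \emph{slide of $y$ along $x$} removes $y$ and reinserts it immediately before $\bar x$. An \emph{inverse slide} moves the letter preceding $\bar x$ to the place immediately after $x$. Either letter may be a bead.

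\begin{lemma}\label{lem:faces}
In the face words, the slide of $y$ along $x$ removes $x$ from its place immediately before $\bar y$ and reinserts it immediately after $y$. Hence slides and their inverses produce beaded graphs with the same $g$ and $b$.
\end{lemma}

\begin{proof}
Put $c=\rho(y)$ and $d=\rho^{-1}(\bar x)$. If $d=y$, no word changes, and $x$ already follows $y$ in its face. Otherwise the values $(\bar y,\bar c,x)$ of $\varphi$ on $(x,y,d)$ become $(\bar c,x,\bar y)$, and all others stay the same. Connectedness is clearly preserved.
\end{proof}

A \emph{toral block} is a subword $xy\bar x\bar y$ of half-edges in a vertex word. It contributes the subword $\bar xyx\bar y$ to a face. An \emph{annular block} is a subword $xy\bar x$ of half-edges together with a non-distinguished \emph{inner vertex} whose word is $\bar y$. The face word of the inner vertex is $yx\bar y$.

To \emph{collapse} a block, replace the subword by one bead and delete the inner vertex, if there is one. The result is a beaded graph. In its face words, the new bead takes the place of $\bar xyx\bar y$, respectively of $\bar x$.

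\begin{lemma}\label{lem:reduction}
Slides, inverse slides, $b-1$ annular collapses and $g$ toral collapses reduce any beaded graph to a single word of beads. If $b=1$, any two edges whose ends occur in the order $x,y,\bar x,\bar y$ can be made into a toral block by sliding only the other letters.
\end{lemma}

\begin{proof}
Let $v$ be a non-distinguished vertex. Choose a half-edge $\bar y$ at $v$ with $y$ at another vertex, and move all other letters of $v$ along this edge. The word of $v$ is now $\bar y$, and its face word has the form $y\cdots\bar y$.

This face contains a half-edge $x$ such that $\bar x$ lies in another face. Otherwise its $\varphi$-cycle would be stable under the involution, hence under $\rho$, and by connectedness it would contain every cilium. If a letter $k\neq y$ immediately precedes $x$ in the face, then sliding $\bar x$ along $k$ moves $k$ to the face of $\bar x$. Inverse slides likewise remove any letter $k\neq\bar y$ that follows $x$. Neither move changes the word of $v$. We arrive at the face word $yx\bar y$, that is, at an annular block, and collapse it. By induction we reach $b=1$.

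If edges remain, choose one whose ends are closest together. The letters between them cannot all be beads, as this would give a $\varphi$-cycle without cilium. By minimality, a half-edge between them has its partner outside. So there are two linked edges. Sliding whole subwords letter by letter along $x$, then $y$, then $\bar x$ gives
\[
 x\,P\,y\,Q\,\bar x\,U\,\bar y\;\to\;x\,y\,QP\,\bar x\,U\,\bar y\;\to\;x\,y\,\bar x\,UQP\,\bar y\;\to\;UQP\,x\,y\,\bar x\,\bar y .
\]
Collapse this block and repeat. Each collapse removes two edges, so there are $g$ toral ones.
\end{proof}

\subsection{The Arf invariant}
A \emph{cycle} is a set $z$ of edges with an even number of half-edges at each vertex. In the exterior algebra on the half-edges, let $\Pi(z)$ be the product of the half-edges of $z$, taken vertex by vertex in the order of the vertex words.

\begin{definition}
A direction is \emph{admissible} if every face word contains an even number of targets. For any direction, define signs and a Gauss sum by
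\[
 \Pi(z)=\sgn(z)\bigwedge_{e\in z}(t_e\wedge s_e),\qquad G(\Gamma)=\sum_{z\text{ cycle}}\sgn(z),
\]
where $s_e$ and $t_e$ are the source and the target of $e$.
\end{definition}

For example, the square lattice on the torus is admissible if all edges point to the right or upwards. We transport directions along slides by the following rule:
\begin{equation}\label{eq:rule}
 \text{the edge of $y$ is reversed exactly if $x$ and $y$ are half-edges and $x$ is a target.}
\end{equation}

\begin{lemma}\label{lem:gauss}
Slides preserve admissibility and the Gauss sum.
\end{lemma}

\begin{proof}
We may assume that $x$ and $y$ are half-edges. Admissibility is preserved by Lemma~\ref{lem:faces} and \eqref{eq:rule}.

Put $\epsilon(k)=1$ for targets and $\epsilon(k)=-1$ for sources. Then $t_e\wedge s_e=\epsilon(k)\,k\wedge\bar k$ for either end $k$ of $e$, and the new sign of $y$ is $\epsilon'(y)=-\epsilon(x)\epsilon(y)$. Cycles not containing the edge of $y$ are unaffected. To any other cycle $z$ we add the edge of $x$ modulo $2$. This gives a bijection $z\mapsto z'$ onto the cycles of the new graph.

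Write $\Omega(k)$ for the product of the remaining half-edges with $k$ in the relevant slot. If $z$ contains the edge of $x$, then $\Pi(z)=x\wedge y\wedge\Omega(\bar x)$ and $\Pi(z')=\Omega(y)$. If not, then $\Pi(z)=\Omega(y)$ and $\Pi(z')=y\wedge\bar x\wedge\Omega(x)$. In the two cases, $\sgn(z)=\sgn(z')$ follows from
\begin{align*}
 \epsilon(x)\epsilon(y)\,x\wedge\bar x\wedge y\wedge\bar y&=\epsilon'(y)\,x\wedge y\wedge\bar x\wedge\bar y,\\
 \epsilon(x)\epsilon'(y)\,x\wedge\bar x\wedge y\wedge\bar y&=\epsilon(y)\,y\wedge\bar x\wedge x\wedge\bar y.\qedhere
\end{align*}
\end{proof}

Call a toral block $xy\bar x\bar y$ \emph{odd} if $x$ and $y$ are both sources, and \emph{even} otherwise.

\begin{proposition}\label{prop:arf}
If $\Gamma$ is admissible, then $G(\Gamma)=(-1)^{\Arf(\Gamma)}2^{g+b-1}$ for a unique $\Arf(\Gamma)\in\{0,1\}$. Modulo $2$, this is the number of odd blocks in any reduction as in Lemma~\ref{lem:reduction}. Every graph has an admissible direction with Arf invariant $0$ and, if $g\geq1$, one with Arf invariant $1$.
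\end{proposition}

\begin{proof}
A cycle meets a block in a consecutive subword of even length, so each block contributes a factor to $G$. For a toral block the factor is $1+\epsilon(x)+\epsilon(y)-\epsilon(x)\epsilon(y)$. This is $-2$ for an odd block and $2$ for an even one. In an annular block, admissibility of the face $yx\bar y$ makes $x$ a target, and the factor is $1+\epsilon(x)=2$. Both collapses preserve admissibility. This proves the first two claims.

Start with any direction. Since $|E|$ is even, the number of faces with an odd number of targets is even. Join these faces in pairs by paths in the dual graph and reverse the edges that are crossed. The result is admissible.

Reversing the edges of a cellular cocycle $c\in Z^1(\Sigma;\mathbb F_2)$ preserves admissibility and multiplies $\sgn(z)$ by $(-1)^{c(z)}$. The average of $G$ over all $c$ is therefore a sum of signs over the $2^{b-1}$ boundaries. For $g\geq1$ its absolute value is less than $2^{g+b-1}$, so both signs of $G$ occur. For $g=0$ there are no toral blocks.
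\end{proof}

\begin{remark}
Slides are handle slides of the thickened graph, and $z\mapsto z'$ is the induced map on homology. Blocks split off orthogonally for the intersection form. The computation above thus shows that $\sgn=(-1)^q$ for a quadratic refinement $q$ of the intersection form on $H_1(\Sigma;\mathbb F_2)$. By \cite{Joh}, $q$ is a spin structure on $\Sigma$, and $\Arf(\Gamma)$ is its Arf invariant. The proofs below use only the combinatorial definition.
\end{remark}

\section{Yetter--Drinfeld-valued extended Hilbert spaces}\label{sec:model}

We attach a module to any beaded graph whose corners are weighted by powers of $S^2$. Both our model and that of \cite{HK} are special cases.

\begin{convention}
From now on, $H$ is a finite-dimensional Hopf algebra over $\kk$ and $\theta=S^2$. We use Sweedler notation, writing $\delta(m)=m_{[-1]}\otimes m_{[0]}$ for left coactions. Fix a left integral $\Lambda\neq0$. The distinguished character $\alpha$ and the distinguished group-like element $a$ are normalised as in \cite[\S4.1]{HK}, so that $\Lambda h=\alpha(h)\Lambda$.
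\end{convention}

We use the following standard facts \cite[Chapter~10, in particular Theorems~10.5.4 and 10.5.6]{Rad}. The map $H^*\to H$, $f\mapsto f(\Lambda_{(1)})\Lambda_{(2)}$, is bijective, and
\begin{align}
 S^4(h)&=\alpha^{-1}(h_{(1)})\,a^{-1}h_{(2)}a\,\alpha(h_{(3)}),\label{eq:S4}\\
 S(h)\Lambda_{(1)}\otimes\Lambda_{(2)}&=\Lambda_{(1)}\otimes h\Lambda_{(2)},\label{eq:I1}\\
 \Lambda_{(1)}h\otimes\Lambda_{(2)}&=\alpha(h_{(1)})\,\Lambda_{(1)}\otimes\Lambda_{(2)}S(h_{(2)}),\label{eq:I2}\\
 \Lambda_{(1)}\otimes\Lambda_{(2)}&=\Lambda_{(2)}\otimes S^{-2}(\Lambda_{(1)})a.\label{eq:I3}
\end{align}

\subsection{Twisted Yetter--Drinfeld modules}
We write a left action on $M$ as an algebra map $L\colon H\to\End(M)$. We write a left coaction as the element $T\in H\otimes\End(M)$ with $T(1\otimes m)=\delta(m)$. Two actions or coactions \emph{commute} if their operators on $M$ do. The diagonal structures of commuting actions and coactions are $(L*L')(h)=L(h_{(1)})L'(h_{(2)})$ and $TT'$.

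\begin{definition}
Let $\sigma,\tau$ be Hopf algebra endomorphisms of $H$. The pair $(L,T)$ has \emph{type} $(\sigma,\tau)$ if
\begin{equation}\label{eq:type}
 T\,\bigl(\tau(h_{(2)})\otimes L(h_{(1)})\bigr)=\bigl(\sigma(h_{(1)})\otimes L(h_{(2)})\bigr)\,T\qquad\text{for all }h\in H.
\end{equation}
Equivalently, $\delta(hm)=\sigma(h_{(1)})m_{[-1]}S\tau(h_{(3)})\otimes h_{(2)}m_{[0]}$. In a type, an integer $n$ stands for $\theta^n$, and $\varepsilon$ stands for $h\mapsto\varepsilon(h)1$.

A finite-dimensional space with a pair of type $(l,r)\in\ZZ^2$ is a \emph{twisted Yetter--Drinfeld module} of \emph{degree} $r-l$.
\end{definition}

These are instances of the modules studied in \cite{PS}. Type $(0,0)$ is the usual Yetter--Drinfeld condition. The tensor product of modules of types $(l,m)$ and $(m,r)$ has type $(l,r)$.

Put $L^{[i]}=L\theta^i$ and $T^{[j]}=(\theta^j\otimes\id)(T)$. Passing to $(L^{[i]},T^{[j]})$ adds $i+j$ to the integer entries of a type. For a module $V$, we denote this \emph{twist} by $V^{[i,j]}$.

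By \eqref{eq:S4}, the one-dimensional module $R$ with action $\alpha$ and coaction $a$ has type $(l,l+2)$ for every $l$. Similarly, pairs in involution correspond to one-dimensional modules of degree $1$.

\subsection{Regular edges and decorated graphs}
For integers $i,j,m,n$, the \emph{regular edge} $H(i,j,m,n)$ with ends $k,\bar k$ is the space $H$ with
\begin{align*}
 L_k(h)u&=\theta^i(h)u, & L_{\bar k}(h)u&=u\,S\theta^j(h),\\
 \delta_{\bar k}(u)&=\theta^m(u_{(1)})\otimes u_{(2)}, & \delta_k(u)&=S\theta^n(u_{(2)})\otimes u_{(1)}.
\end{align*}
The two actions commute, and so do the two coactions. For either end $x$, the pair $(L_x,T_{\bar x})$ has type $(l(x),\varepsilon)$ and the pair $(L_x,T_x)$ has type $(\varepsilon,r(x))$, with \emph{weights}
\[
 l(k)=i+m,\qquad r(k)=i+n,\qquad l(\bar k)=j+n+1,\qquad r(\bar k)=j+m.
\]
This follows at once from the Hopf algebra axioms. For any letter $x$ with weights, define its \emph{rotation number}
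\[
 \rot(x)=l(\bar x)-r(x).
\]
A regular edge has $\rot(k)+\rot(\bar k)=1$. For a bead, the rotation number is minus the degree.

\begin{lemma}\label{lem:edge}
Any four weights with $\rot(k)+\rot(\bar k)=1$ are realised by a regular edge. It is unique up to isomorphism and does not depend on which end is called $k$.
\end{lemma}

\begin{proof}
The equations for $(i,j,m,n)$ are solvable, uniquely up to multiples of $(1,1,-1,-1)$. As $S$ is an anti-algebra and anti-coalgebra map, it is an isomorphism $H(i,j,m,n)\to H(j+1,i,n,m-1)$ that exchanges the two ends. Its square realises the shift by $(1,1,-1,-1)$.
\end{proof}

\begin{definition}
A \emph{decorated graph} is a beaded graph with an integer weight in each gap of each vertex word, including the two \emph{end weights} of the word. Write $l(k)$ and $r(k)$ for the weights before and after $k$. Each edge must carry a regular edge with these weights, and each bead $k$ a twisted Yetter--Drinfeld module $(L_k,T_k)$ of type $(l(k),r(k))$.

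The \emph{module} of the graph is the tensor product of all these spaces. A vertex $v$ with vertex word $k_1\cdots k_s$ and face word $j_1\cdots j_t$ acts and coacts on it by
\[
 A_v=L_{k_1}*\dots*L_{k_s},\qquad B_v=T_{j_1}\cdots T_{j_t}.
\]
\end{definition}

\begin{proposition}\label{prop:YD}
The structures $(A_v,B_v)$ at different vertices commute. The pair $(A_v,B_v)$ has type $(l(k_1),r(k_s))$.
\end{proposition}

\begin{proof}
The $L_k$ commute with each other, as do the $T_k$. So the $A_v$ are commuting actions and the $B_v$ are commuting coactions.

Apply all coactions $\delta_j$ to $A_v(h)m$, and call the factor in $H$ produced by $\delta_j$ the $j$-th leg. By the type relations, the effect of $L_{k_i}$ is as follows. The component $h_{(3i-2)}$ multiplies the leg $\bar k_i$ from the left through $\theta^{l(k_i)}$. The component $h_{(3i-1)}$ acts through $L_{k_i}$. The component $h_{(3i)}$ multiplies the leg $k_i$ from the right through $S\theta^{r(k_i)}$.

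Now multiply the legs along the face words. For $i<s$, the leg $k_i$ is immediately followed by the leg $\bar k_{i+1}$, and $r(k_i)=l(k_{i+1})$. The two factors between them therefore cancel, as $S(h_{(3i)})h_{(3i+1)}$ is a counit. Only the factors to the left of $\bar k_1$ and to the right of $k_s$ remain. These are the first and the last letter of the face word of $v$, which proves both claims.
\end{proof}

We direct a decorated graph by calling a half-edge a target if its rotation number is odd. The rotation numbers along a face word telescope to the difference of the end weights. Hence the direction is admissible if all end weights vanish and all beads have even degree.

\subsection{The model}
Let $\Gamma$ be an admissible Kitaev graph. For a half-edge $j$, let $\nu(j)$ be the number of targets in its face word up to and including $j$. Let $2m_v$ be the total number of targets in the face word of $v$.

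\begin{definition}\label{def:model}
Equip each edge with $H(0,0,0,0)$, where $k$ is the target, and denote its operators by $L$ and $T$. The \emph{extended Hilbert space} of $\Gamma$ is $\KK_\Gamma=H^{\otimes E}$ with
\[
 A_v=L_{k_1}*\dots*L_{k_s}*\alpha^{m_v},\qquad
 B_v=T_{j_1}^{[-\nu(j_1)]}\cdots T_{j_t}^{[-\nu(j_t)]}\,(a^{m_v}\otimes\id).
\]
\end{definition}

If $S^2=\id$, $\alpha=\varepsilon$ and $a=1$, these are the classical vertex and face operators.

\begin{theorem}\label{thm:YD}
The space $\KK_\Gamma$ is the module of a decorated graph with vanishing end weights, with the direction of $\Gamma$, and with $g+b-1$ beads $R$. In particular, it is a Yetter--Drinfeld module over $H^{\otimes b}$.
\end{theorem}

\begin{proof}
An edge with source $s$ and target $t$ carries $H(0,0,-\nu(s),-\nu(t))$. So for each half-edge $j$ we have $r(j)=-\nu(j)$. Moreover, $-l(\bar j)$ is the number of targets strictly before $j$ in its face word. It follows that the weights of consecutive letters match, and that each vertex word $v$ starts with weight $0$ and ends with $-2m_v$. Appending $m_v$ beads $R$ restores the weight $0$ and produces the factors $\alpha^{m_v}$ and $a^{m_v}$.

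Targets have rotation number $1$, and $\sum_v m_v=|E|/2=g+b-1$. The last claim is Proposition~\ref{prop:YD}.
\end{proof}

\section{Extended Hilbert spaces as invariants of spin surfaces with boundary}\label{sec:boundary}

We lift the slides to isomorphisms and identify the modules of the blocks. Lemma~\ref{lem:reduction} then computes the module of any decorated graph.

\begin{convention}
A twisted Yetter--Drinfeld module may carry additional \emph{inner} Yetter--Drinfeld structures, labelled by vertices. These commute with each other and with the given structure, which is called \emph{outer}. Twists and tensor products refer to the outer structure, while isomorphisms must preserve all structures.

When a block is collapsed, the new bead carries the module of the block, and the inner vertex supplies an inner structure. Collapsing then leaves the module of the graph unchanged.
\end{convention}

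\subsection{Algebraic slides}
When $y$ slides along $x$ in a decorated graph, we replace $L_y$ and $T_x$ by
\[
 L_y'=L_y^{[\rot(x)]},\qquad T_x'=T_x^{[r(y)-l(y)]}.
\]
Since $r(x)=l(y)$, the weights that change become
\[
 r'(x)=r(y),\qquad l'(y)=l(\bar x),\qquad r'(y)=l'(\bar x)=r(y)+\rot(x).
\]
So we obtain a decorated graph with the same end weights, and the operation can be inverted. If $y$ is a half-edge, then
\begin{equation}\label{eq:rot}
 \rot'(y)=\rot(y)-\rot(x),\qquad\rot'(\bar y)=\rot(\bar y)+\rot(x).
\end{equation}
All other rotation numbers, including those of beads, are unchanged. If all beads have even degree, the direction thus changes by rule \eqref{eq:rule}.

\begin{proposition}\label{prop:slide}
Decorated graphs that differ by a slide have isomorphic modules.
\end{proposition}

\begin{proof}
Put $L=L_y\theta^{-r(x)}$. On the spaces carried by $x$ and $y$, define
\[
 \Phi(m\otimes n)=m_{[0]}\otimes L(m_{[-1]})n,
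\]
where the coaction is $T_x$. The inverse is obtained by replacing $L$ with $LS^{-1}$.

Let $P$ be an action on the first space such that $(P,T_x)$ has type $(\sigma,\tau)$. Applying $L$ to the first tensor factor of \eqref{eq:type} gives $\Phi\,(P*L\tau)=(L\sigma*P)\,\Phi$. Taking $P=L_x$ and $P=L_{\bar x}$, we obtain
\begin{align*}
 \Phi\,(L_x*L_y)&=L_x\,\Phi,\qquad \Phi\,L_{\bar x}=(L_y'*L_{\bar x})\,\Phi&&\text{if $x$ is a half-edge,}\\
 \Phi\,(L_x*L_y)&=(L_y'*L_x)\,\Phi&&\text{if $x$ is a bead.}
\end{align*}

Dually, let $Y$ be a coaction on the second space such that $(L,Y)$ has type $(\sigma,\tau)$. Then $\Phi\,(\sigma\otimes\id)(T_x)\,Y=Y\,(\tau\otimes\id)(T_x)\,\Phi$. Indeed, by \eqref{eq:type} with $h=m_{[-1]}$, both sides send $1\otimes m\otimes n$ to
\[
 \sigma(m_{[-2]})n_{[-1]}\otimes m_{[0]}\otimes L(m_{[-1]})n_{[0]}.
\]
Taking $Y=T_{\bar y}$ and $Y=T_y$, we obtain
\begin{align*}
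 \Phi\,T_xT_{\bar y}&=T_{\bar y}\,\Phi,\qquad\Phi\,T_y=T_yT_x'\,\Phi&&\text{if $y$ is a half-edge,}\\
 \Phi\,T_xT_y&=T_yT_x'\,\Phi&&\text{if $y$ is a bead.}
\end{align*}

All remaining $L_k$ and $T_k$, and all inner structures, commute with $\Phi$. The displayed substitutions are exactly the changes of the vertex words and, by Lemma~\ref{lem:faces}, of the face words. So conjugation by $\Phi$ takes each $A_v$ and $B_v$ to its counterpart in the new graph.
\end{proof}

Call $V$ \emph{$\theta$-invariant} if $V^{[1,-1]}\cong V$. In this case any two twists of $V$ of the same type are isomorphic. Write $[V]$ for the class of $V$ up to twists and isomorphisms. A class of degree $0$ has exactly one representative of type $(0,0)$, up to isomorphism.

Classes of $\theta$-invariant modules are multiplied by tensoring representatives of matching types. This is well defined and associative. It is commutative, as one sees by sliding one bead along another. One-dimensional modules are $\theta$-invariant, and $[R]$ is invertible.

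\subsection{Drinfeld and anti-Drinfeld doubles}
The Hopf algebra $K=(H^*)^{\mathrm{op}}$ acts on left comodules by $\beta m=\beta(m_{[-1]})m_{[0]}$. We also write $S$ for its antipode $\beta\mapsto\beta\circ S^{-1}$. By \eqref{eq:type}, modules of type $(0,n)$ are modules over the algebra $D_n$ generated by $H$ and $K$ with the relations
\begin{equation}\label{eq:double}
 \beta_{(2)}(\theta^nh_{(2)})\;\beta_{(1)}h_{(1)}=\beta_{(1)}(h_{(1)})\;h_{(2)}\beta_{(2)}.
\end{equation}
Multiplication $H\otimes K\to D_n$ is bijective, see \cite{PS} and \cite[\S4.5]{HK}. Up to conventions, $D=D_0$ is the Drinfeld double and $D_1$ is the anti-Drinfeld double.

For $d$ in $H$ or in $K$, define an outer and an inner action on $D_n^*$ by
\[
 (d\cdot_{\mathrm{out}}f)(z)=f(zd),\qquad(d\cdot_{\mathrm{in}}f)(z)=f(S(d)z).
\]
For $n=0$ this is the module $\DD$. Let $\LL_n$ be $D_n^*$ with the diagonal structure $(d\cdot f)(z)=f(S(d_{(2)})zd_{(1)})$.

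The module $\DD$ is $\theta$-invariant. Indeed, the twist $[1,-1]$ is the pullback along the square of the antipode of $D$. This automorphism is inner because $D$ is quasitriangular \cite[Proposition~VIII.4.1]{Kas}. The outer action of the implementing element is the required isomorphism.

\begin{proposition}\label{prop:Xi}
The space $D_n^*$, with its outer and inner structures, is isomorphic to the module of the decorated graph with vertex words
\[
 {\scriptstyle(0)}\;x\;{\scriptstyle(-1)}\;R\;{\scriptstyle(1)}\;y\;{\scriptstyle(n)}\;\bar x\;{\scriptstyle(n)}
 \qquad\text{and}\qquad
 {\scriptstyle(n)}\;\bar y\;{\scriptstyle(0)},
\]
where the weights are shown in brackets. The module $\LL_n$ is that of the concatenated word $xRy\bar x\bar y$, and it has type $(0,0)$.
\end{proposition}

\begin{proof}
The face words are $\bar x$ and $yxR\bar y$. We realise the first edge as $H(0,n,0,-1)$ with $k=x$, and the second as $H(0,0,n,0)$ with $k=\bar y$. On $u\otimes u'\in H\otimes H$ we then have
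\begin{equation}\label{eq:lattice}
\begin{aligned}
 h\cdot_{\mathrm{out}}(u\otimes u')&=h_{(1)}u\,S\theta^n(h_{(4)})\otimes\alpha(h_{(2)})\,u'S(h_{(3)}),\\
 \delta_{\mathrm{out}}(u\otimes u')&=u_{(1)}\otimes u_{(2)}\otimes u',\\
 h\cdot_{\mathrm{in}}(u\otimes u')&=u\otimes hu',\\
 \delta_{\mathrm{in}}(u\otimes u')&=\theta^n(u'_{(1)})\,S^{-1}(u_{(2)})\,a\,S(u'_{(3)})\otimes u_{(1)}\otimes u'_{(2)}.
\end{aligned}
\end{equation}

Every $f\in D_n^*$ is a matrix coefficient $f(z)=\phi(zv)$, with $v\in V$ and $\phi\in V^*$ for some $D_n$-module $V$. The outer structure is that of $v$. The inner structure is that of $\phi$, where
\[
 (h\phi)(v)=\phi(S(h)v),\qquad\phi_{[-1]}\,\phi_{[0]}(v)=S^{-1}(v_{[-1]})\,\phi(v_{[0]}).
\]
Define
\[
 \Xi(f)=v_{[-1]}\otimes\phi(\Lambda_{(1)}v_{[0]})\,\Lambda_{(2)}.
\]
Since $(\beta\otimes\id)\,\Xi(f)=f(\Lambda_{(1)}\beta)\Lambda_{(2)}$ for $\beta\in K$, the map $\Xi\colon D_n^*\to H\otimes H$ is well defined and bijective.

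It clearly preserves the outer coaction. It preserves the outer action by the type of $V$ and \eqref{eq:I2}, and the inner action by \eqref{eq:I1}. For the inner coaction, the type of $V$ gives
\begin{align*}
 (\id\otimes\Xi)\,\delta_{\mathrm{in}}(f)
 &=\theta^n(\Lambda_{(3)})S^{-1}(v_{[-1]})S^{-1}(\Lambda_{(1)})\otimes v_{[-2]}\otimes\phi(\Lambda_{(2)}v_{[0]})\Lambda_{(4)}\\
 &=\theta^n(\Lambda_{(2)})S^{-1}(v_{[-1]})\,a\,S(\Lambda_{(4)})\otimes v_{[-2]}\otimes\phi(\Lambda_{(1)}v_{[0]})\Lambda_{(3)}.
\end{align*}
The second step uses \eqref{eq:I3} in the form $S^{-1}(\Lambda_{(1)})\otimes\Lambda_{(2)}=aS(\Lambda_{(2)})\otimes\Lambda_{(1)}$. The result is $\delta_{\mathrm{in}}\Xi(f)$.

Finally, the face word of the concatenated vertex word is $\bar x\,yxR\bar y$. So its structure is the diagonal one.
\end{proof}

\subsection{The modules of the blocks}
Write $\TT(i,j)$ for the module of a toral block $xy\bar x\bar y$ with $\rot(x)=i$ and $\rot(y)=j$. These two numbers determine the five weights up to a common shift. By Lemma~\ref{lem:edge}, $\TT(i,j)$ is $\theta$-invariant and its class depends only on $i$ and $j$. It has degree $-2$.

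\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item The module of an annular block whose inner vertex has weights $0$ is $\theta$-invariant, of degree $-2$, and of class $[R]^{-1}[\DD]$.
\item The class $[R][\TT(i,j)]$ is $[\LL_1]$ if $i$ and $j$ are both even, and $[\LL_0]$ otherwise.
\item If $V$ is $\theta$-invariant of odd degree, then $[V][\LL_1]=[V][\LL_0]$.
\item We have $[\LL_1]^2=[\LL_0]^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The condition on regular edges forces the weights of $xy\bar x$ to be $w,w',w'-1,w-2$ for some integers $w,w'$. Twisting the outer action shifts both $w$ and $w'$. Twisting the outer coaction $T_{\bar x}$ shifts only $w$. By Lemma~\ref{lem:edge}, all such blocks are therefore twists of one another. In Proposition~\ref{prop:Xi} with $n=0$, an inverse slide turns $xR$ into $Rx$. Hence $\DD$ is the tensor product of $R$ with one such block.

(ii) Let $V$ be a $\theta$-invariant bead of degree $n$ in the word $Vxy\bar x\bar y$. Slides of $V$ along $x$, $y$ and $\bar x$ carry it from the gap after $x$ to the front without changing any rotation number. By \eqref{eq:rot}, sliding $x$ along $V$ raises $\rot(x)$ by $n$. If $V$ is first moved to the gap after $x$, sliding $y$ along $V$ raises $\rot(y)$ by $n$. Therefore
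\begin{equation}\label{eq:drag}
 [V][\TT(i,j)]=[V][\TT(i+n,j)]=[V][\TT(i,j+n)].
\end{equation}
For $V=R$, this shows that $[\TT(i,j)]$ depends only on the parities of $i$ and $j$. Sliding $y$ along $x$, or $\bar x$ along $y$, does not change the word $xy\bar x\bar y$. By \eqref{eq:rot}, these slides give
\[
 [\TT(i,j)]=[\TT(i,j-i)]=[\TT(i+j,j)].
\]
So the three parity classes other than $(0,0)$ agree. In Proposition~\ref{prop:Xi} we have $\rot(x)=n+1$ and $\rot(y)=0$. Moving $R$ to the front yields $[\LL_n]=[R][\TT(n+1,0)]$.

(iii) This follows from (ii) and \eqref{eq:drag}.

(iv) Consider the word $xy\bar x\bar y\,x'y'\bar x'\bar y'$ in which $x,y,x',y'$ have rotation number $0$. Its class is $[R]^{-2}[\LL_1]^2$ and its Arf invariant is $0$. Sliding $x'$ along $\bar y$ makes $\rot(x')=-1$, while $x',y',\bar x',\bar y'$ still occur in this order. By Lemma~\ref{lem:reduction}, these two edges can be collapsed as an even block. By Proposition~\ref{prop:arf}, the remaining block is even as well. So the class also equals $[R]^{-2}[\LL_0]^2$.
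\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{thm:structure}
Let $\Gamma$ be a decorated graph with vanishing end weights and $\theta$-invariant beads $V_1,\dots,V_m$. Its module is $\theta$-invariant, of class
\[
 [V_1]\cdots[V_m]\,[R]^{-(g+b-1)}\,[\LL_{g,n}]\,[\DD]^{b-1}.
\]
Here $n=\Arf(\Gamma)$ if all beads have even degree, and $n=0$ otherwise. The inner structures of the factors $\DD$ are those of the non-distinguished vertices.

In particular, every admissible Kitaev graph satisfies
\[
 \KK_\Gamma\cong\LL_{g,\Arf(\Gamma)}\otimes\DD^{\otimes(b-1)}.
\]
\end{theorem}

\begin{proof}
Reduce $\Gamma$ as in Lemma~\ref{lem:reduction}. By Proposition~\ref{prop:slide}, this changes neither the module nor the end weights. In the end, the module is a tensor product of twists of the $V_i$, of $b-1$ annular blocks and of $g$ toral blocks. By Lemma~\ref{lem:blocks}(i) and (ii), its class is
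\[
 [V_1]\cdots[V_m]\,[R]^{-(g+b-1)}\,[\LL_1]^{s}[\LL_0]^{g-s}\,[\DD]^{b-1},
\]
where $s$ is the number of odd blocks.

If some $V_i$ has odd degree, apply Lemma~\ref{lem:blocks}(iii). Otherwise all beads that occur during the reduction have even degree, so directions change by rule \eqref{eq:rule}. Proposition~\ref{prop:arf} gives $s\equiv\Arf(\Gamma)$ modulo $2$, and we apply Lemma~\ref{lem:blocks}(iv).

For $\KK_\Gamma$, the powers of $[R]$ cancel by Theorem~\ref{thm:YD}. Both sides have type $(0,0)$, so equality of classes gives an isomorphism.
\end{proof}

\section{Bitensor products and invariants of closed surfaces}\label{sec:closed}

We now close the boundary components. The coefficient that trivialises a disc is again Radford's pair.

\subsection{Closing boundary components}
Let $X$ be a right module and right comodule over a Hopf algebra $A$, with no compatibility assumed. Let $M$ be a left module and left comodule. Following \cite{HK}, their \emph{bitensor product} is
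\[
 \Bit(X,M)=\operatorname{im}\bigl(X\,\square_A\,M\longrightarrow X\otimes M\longrightarrow X\otimes_AM\bigr).
\]
We write $\kk^a_\alpha$ for the one-dimensional right-right module-comodule given by $\alpha$ and $a$.

\begin{definition}
Let $\Gamma$ be an admissible Kitaev graph and $X$ a right-right module-comodule over $H$. The \emph{protected space} with coefficients in $X$ is
\[
 \Prot_H(\Gamma,X)=\Bit\bigl(X\otimes(\kk^a_\alpha)^{\otimes(b-1)},\KK_\Gamma\bigr).
\]
The bitensor product is taken over $H^{\otimes b}$, with $X$ at the distinguished vertex.
\end{definition}

Since cotensor and tensor products are not exact, we close a boundary component by means of explicit splittings.

\begin{lemma}\label{lem:disc}
Let $Z$ be a Yetter--Drinfeld module and $X'$ a right-right module-comodule over $H^{\otimes c}$. Form $Z\otimes\DD$ using the first copy of $H$ and the outer structure of $\DD$. Then
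\[
 \Bit(X'\otimes\kk^a_\alpha,\,Z\otimes\DD)\cong\Bit(X',Z),
\]
where $\kk^a_\alpha$ is paired with the inner structure of $\DD$.
\end{lemma}

\begin{proof}
Form $P=\kk^a\,\square_H\,\DD$ and $Q=\kk_\alpha\otimes_H\DD$ with respect to the inner structure. Both are Yetter--Drinfeld modules for the outer structure. The left-hand side of the claim is the image of
\begin{equation}\label{eq:composite}
 X'\,\square\,(Z\otimes P)\longrightarrow X'\otimes_{H^{\otimes c}}(Z\otimes Q).
\end{equation}

By \eqref{eq:lattice}, the inner action of $H$ is free. Hence acting with $\Lambda$ identifies $Q$ with the space of inner $H$-invariants
\[
 \{f\in D^*\mid f(hz)=\varepsilon(h)f(z)\text{ for all }h\in H,\ z\in D\},
\]
and the map $P\to Q$ becomes $f\mapsto\Lambda\cdot_{\mathrm{in}}f$. For $f\in P$, identity \eqref{eq:I3} gives
\begin{align*}
 \delta_{\mathrm{in}}(\Lambda f)&=\Lambda_{(1)}aS(\Lambda_{(3)})\otimes\Lambda_{(2)}f\\
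 &=\Lambda_{(2)}S^{-1}(\Lambda_{(1)})\otimes\Lambda_{(3)}f=1\otimes\Lambda f.
\end{align*}
So $\Lambda f$ is invariant under the inner action of all of $D$, and is a multiple of the counit $\varepsilon_D$. Thus $P\to Q$ factors through the trivial Yetter--Drinfeld module $\kk\varepsilon_D$.

By \eqref{eq:lattice}, the element $\Xi^{-1}(1\otimes1)$ lies in $P$ and is coinvariant for the outer coaction. It is mapped to $\Xi^{-1}(1\otimes\Lambda)=\varepsilon_D$. So $P\to\kk\varepsilon_D$ is a split epimorphism of comodules. Moreover, $f\mapsto f(1)\varepsilon_D$ is linear for the outer action of $H$ on $Q$. So $\kk\varepsilon_D\to Q$ is a split monomorphism of modules.

Consequently, \eqref{eq:composite} is the composite of a surjection onto $X'\,\square\,Z$, the canonical map $X'\,\square\,Z\to X'\otimes_{H^{\otimes c}}Z$, and an injection.
\end{proof}

\begin{theorem}\label{thm:prot}
For every admissible Kitaev graph $\Gamma$ and every right-right module-comodule $X$,
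\begin{align*}
 \Prot_H(\Gamma,X)&\cong\Bit\bigl(X,\LL_{g,\Arf(\Gamma)}\bigr),\\
 \Hom_{D^{\otimes b}}(\kk,\KK_\Gamma)&\cong\Hom_D\bigl(\kk,\LL_{g,\Arf(\Gamma)}\bigr).
\end{align*}
\end{theorem}

\begin{proof}
Use Theorem~\ref{thm:structure}. For the first formula, apply Lemma~\ref{lem:disc} $b-1$ times. For the second, note that the inner $D$-invariants of $\DD$ are $\kk\varepsilon_D$, and that the outer structure is trivial on them.
\end{proof}

\begin{remark}
The module $\LL_0$ is the coend of the category of finite-dimensional $D$-modules. If $D$ is ribbon, the second formula therefore identifies the invariant subspace of an Arf-zero graph with Lyubashenko's state space \cite{Lyu}, as a vector space.
\end{remark}

\subsection{Involutive Hopf bimodules}
We recall what we need from \cite[\S\S4.2--4.4]{HK}, which builds on \cite{Sch}. An involutive Hopf bimodule $M$ is isomorphic to $H\otimes N$, where $N=M^{\mathrm{coinv}}$. The left action and coaction involve only $H$, and the right ones are diagonal. The space $N$ is a right module and right comodule with
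\[
 (n\bullet h)_{[0]}\otimes(n\bullet h)_{[1]}=n_{[0]}\bullet h_{(2)}\otimes S(h_{(1)})\,n_{[1]}\,S^{-2}(h_{(3)}).
\]
The involution of $M$ induces an isomorphism from $N$ to the module obtained by twisting its action by $S^2$ and its coaction by $S^{-2}$.

We take $M$ to be finite-dimensional. Let $N'$ be $N$ with both structures turned into left ones by means of $S$. The facts above say that $N'$ has type $(0,1)$ and is $\theta$-invariant. Let $W$ be the Yetter--Drinfeld module of class $[R]^{-1}[N']^2$. It has dimension $(\dim N)^2$.

The extended Hilbert space $\MM_\Gamma=M^{\otimes E}$ of \cite[\S5]{HK} is defined for any Kitaev graph. A target contributes $h\triangleright m$ and $S(m_{[1]})\otimes m_{[0]}$, and a source contributes $m\triangleleft S(h)$ and the left coaction. If $M$ is induced by a pair in involution $(p,\chi)$, the protected space $\Prot^M_H(\Gamma,X)$ of \cite[\S7.3]{HK} is formed with $\kk^{p^{-2}}_{\chi^2}$ at the non-distinguished vertices.

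\begin{theorem}\label{thm:HK}
For every Kitaev graph $\Gamma$ we have
\[
 \MM_\Gamma\cong W^{\otimes(g+b-1)}\otimes\LL_{g,0}\otimes\DD^{\otimes(b-1)}.
\]
If $M$ is induced by a pair in involution, then $\LL_0\cong\LL_1$ and
\[
 \Prot^M_H(\Gamma,X)\cong\Bit(X,W^{\otimes g}\otimes\LL_{g,0}).
\]
\end{theorem}

\begin{proof}
On $M=H\otimes N$, the action of the source $s$ is $L_{N'}*L_s$ and the coaction of the target $t$ is $T_{N'}T_t$, where $L_s$ and $T_t$ belong to $H(0,0,0,0)$. The other two structures do not involve $N'$. Hence $\MM_\Gamma$ is the module of the decorated graph with a bead $N'$ inserted before each source. Its weight is $1$ between such a bead and its source, and $0$ everywhere else. There are $2(g+b-1)$ beads, all of odd degree. Theorem~\ref{thm:structure} gives the first claim.

For a pair in involution, $N'$ is one-dimensional with character $\chi$ and group-like element $p^{-1}$. We can then cancel $[N']$ in Lemma~\ref{lem:blocks}(iii), so $\LL_0\cong\LL_1$. The module $W$ has character $\alpha^{-1}\chi^2$ and group-like element $a^{-1}p^{-2}$.

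Sending a matrix coefficient of a $D$-module $V$ to the corresponding one of $W\otimes V$ is a bijection of $D^*$. Since $(W\otimes V)^*=V^*\otimes W^*$, it induces an isomorphism
\[
 W\otimes_{\mathrm{out}}\DD\cong\DD\otimes_{\mathrm{in}}W.
\]
Pairing the inner structure of $\DD\otimes_{\mathrm{in}}W$ with $\kk^{p^{-2}}_{\chi^2}$ gives the same subspace and the same quotient as pairing that of $\DD$ with $\kk^a_\alpha$. So Lemma~\ref{lem:disc} removes the $b-1$ factors $W\otimes\DD$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:HK} shows why a new model is needed. Close the non-distinguished boundary components of $\MM_\Gamma$ with arbitrary finite-dimensional coefficients. The factors $W$ are untouched, so the dimension of the result is divisible by $(\dim N)^{|E|}$. If $\dim N>1$, the result cannot be both non-zero and independent of the graph. This extends the obstruction found for the annular graph in \cite[\S7.3]{HK}.
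\end{remark}

\section{Computing protected spaces: dependence on the Arf invariant}\label{sec:example}

We reduce the comparison of the two spin tori to a count of trace forms, and carry out this count for a generalised Taft algebra.

\subsection{Trace forms and bitensor products}

\begin{lemma}\label{lem:traces}
The invariants of $\LL_n$ are the functionals $f$ on $D_n$ with $f(zz')=f(z'z)$ for all $z,z'\in D_n$.
\end{lemma}

\begin{proof}
Let $d$ lie in $H$ or in $K$. A trace form satisfies $f(S(d_{(2)})zd_{(1)})=\varepsilon(d)f(z)$. Conversely, this identity implies $f(dz)=f(S(d_{(2)})d_{(3)}zd_{(1)})=f(zd)$, and $H$ and $K$ generate $D_n$.
\end{proof}

\begin{lemma}\label{lem:detect}
If $\dim H\geq2$, there is a finite-dimensional right-right module-comodule $X$ such that every finite-dimensional Yetter--Drinfeld module $M$ satisfies
\[
 \dim\Bit(X,M)=5\dim M-\dim\Hom_D(\kk,M).
\]
\end{lemma}

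\begin{proof}
Let $F$ be a finite-dimensional vector space. We identify
\[
 \End(F\otimes H)\cong\End(F)\otimes H\otimes K\cong\End(F)\otimes D.
\]
So an endomorphism $\psi$ of $F\otimes H$ is the same as a matrix $\hat\psi$ over $D$. This matrix acts on $F\otimes M$ by coacting, applying $\psi$, and then acting.

If $\psi$ is invertible, let $X_\psi$ be $F\otimes H$ with the cofree coaction and with the free action transported along $\psi$. Both $X_\psi\,\square_H\,M$ and $X_\psi\otimes_HM$ are then identified with $F\otimes M$, and $\Bit(X_\psi,M)$ with the image of $\hat\psi$.

For $F=H$, the map $\psi_0(h\otimes u)=h_{(1)}uS(h_{(3)})\otimes h_{(2)}$ is invertible, with inverse $u\otimes h\mapsto h_{(2)}\otimes S^{-1}(h_{(1)})uS^2(h_{(3)})$. We have $\hat\psi_0(h\otimes m)=\delta(hm)$. This operator has rank $\dim M$. Its kernel projects isomorphically onto $(H/\kk1)\otimes M$, and $\ker\varepsilon\otimes M$ maps isomorphically onto its cokernel.

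Put $Q=\hat\psi_0\oplus\hat\psi_0$. For any matrix $P$ over $D$ of the same size, the block matrix
\[
 \begin{pmatrix}P&Q\\Q&0\end{pmatrix}
\]
corresponds to an invertible $\psi$. Its rank on $M$ is $4\dim M$ plus the rank of the map $\ker Q\to\coker Q$ induced by $P$. Choose $P$ to factor through the projection onto $(H/\kk1)^2$ and the inclusion of $(\ker\varepsilon)^2$. The induced map can then be any prescribed square matrix of size $2(\dim H-1)$ over $D$. Let its first column list bases of the augmentation ideals of $H$ and $K$, and let all other entries be zero. Its rank is $\dim M-\dim\Hom_D(\kk,M)$.
\end{proof}

\subsection{A generalised Taft algebra}
Let $\kk=\CC$ and $\zeta=e^{2\pi i/8}$. Let $H$ be generated by a group-like element $c$ and by $x_1,x_2$, subject to
\begin{gather*}
 c^8=1,\qquad x_1^8=x_2^2=0,\\
 cx_1=\zeta x_1c,\qquad cx_2=\zeta^{-2}x_2c,\qquad x_1x_2=\zeta^{-2}x_2x_1,\\
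 \Delta(x_r)=x_r\otimes1+c_r\otimes x_r,\qquad c_1=c,\quad c_2=c^2.
\end{gather*}
Up to reversing the coproduct, this is one of the generalised Taft algebras of \cite{Hal}. The $128$ monomials $x_1^ix_2^jc^k$ form a basis.

\begin{theorem}\label{thm:example}
For this Hopf algebra, $D_0$ has a $98$-dimensional and $D_1$ a $97$-dimensional space of trace forms. Hence an admissible Kitaev graph $\Gamma$ on the torus satisfies
\[
 \dim\Hom_{D^{\otimes b}}(\CC,\KK_\Gamma)=98-\Arf(\Gamma).
\]
For $X$ as in Lemma~\ref{lem:detect}, we have $\dim\Prot_H(\Gamma,X)=5\cdot128^2-98+\Arf(\Gamma)$.
\end{theorem}

\begin{proof}
The last two claims follow from the first by Theorem~\ref{thm:prot} and Lemmas~\ref{lem:traces} and \ref{lem:detect}. We count the trace forms in four steps.

\medskip\noindent\emph{Step 1: Relations.}
Let $\gamma$ be the character with $\gamma(c)=\zeta$. Put $\gamma_1=\gamma$, $\gamma_2=\gamma^{-2}$ and $q_{rs}=\gamma_s(c_r)$. Then
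\[
 q_1:=q_{11}=\zeta,\qquad q_2:=q_{22}=-1,\qquad q_{12}=q_{21}^{-1}=\zeta^{-2},
\]
and $\theta(x_r)=q_r^{-1}x_r$. Let $\xi_r\in K$ be $1$ on the monomials $x_rc^k$ and $0$ on all others, so that $\Delta(\xi_r)=\xi_r\otimes\varepsilon+\gamma_r\otimes\xi_r$. The dual of $H$ is again a generalised Taft algebra \cite{Hal}. The algebra $K$ has the basis $\xi_1^i\xi_2^j\gamma^k$, with $\xi_1^8=\xi_2^2=0$ and $\xi_1\xi_2=q_{12}\xi_2\xi_1$. Relation \eqref{eq:double} gives
\begin{equation}\label{eq:cross}
 \xi_rx_s-q_{sr}x_s\xi_r=\delta_{rs}(1-k_r),\qquad k_r=q_r^{-n}\gamma_rc_r.
\end{equation}

The algebra $D_n$ is $\ZZ^2$-graded by $\deg x_r=-\deg\xi_r=\mathbf e_r$, the $r$-th unit vector. The elements $c$ and $\gamma$ commute. Conjugation by them multiplies an element of degree $(m_1,m_2)$ by $\zeta^{m_1-2m_2}$ and $\zeta^{m_1+2m_2}$, respectively. Only degrees with $|m_1|\leq7$ and $|m_2|\leq1$ occur. Hence every trace form vanishes outside the degree-zero part $B$.

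We note that $k_2$ is central, that $k_1$ commutes with $x_2$, and that $k_1x_1=\zeta^2x_1k_1$ and $k_1^4=(-1)^nk_2^2$. For $r\neq s$, the elements $x_r\xi_r$ and $\xi_rx_r$ commute with $x_s$ and $\xi_s$.

\medskip\noindent\emph{Step 2: The degree-zero part.}
The elements $x_r$ permute the $64$ primitive idempotents of $\CC\langle c,\gamma\rangle$. There are four orbits, one for each eigenvalue $\kappa_2$ of $k_2$, and $\kappa_2$ runs through the fourth roots of unity. Each orbit spans a direct factor of $D_n$.

Fix an orbit. We index its idempotents by $\mathbf i=(i_1,i_2)\in\ZZ_8\times\ZZ_4$, in such a way that
\[
 x_re_{\mathbf i}=e_{\mathbf i+\mathbf e_r}x_r,\qquad e_{\mathbf i+(4,2)}=e_{\mathbf i}.
\]
Then $k_re_{\mathbf i}=\kappa_rq_r^{2i_r}e_{\mathbf i}$, where $\kappa_1^4=(-1)^n\kappa_2^2$. Define
\[
 z_{r,i}=\frac{q_r^{-i}+\kappa_rq_r^{i+1}}{q_r-1},\qquad C_{r,\mathbf i}=(q_r^{-i_r}\xi_rx_r+z_{r,i_r})\,e_{\mathbf i}.
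\]
As $z_{r,i-1}-z_{r,i}=q_r^{-i}-\kappa_rq_r^i$, relation \eqref{eq:cross} yields
\begin{equation}\label{eq:casimir}
\begin{aligned}
 \xi_rx_r\,e_{\mathbf i}&=q_r^{i_r}(C_{r,\mathbf i}-z_{r,i_r})\,e_{\mathbf i},\\
 x_r\xi_r\,e_{\mathbf i+\mathbf e_r}&=q_r^{i_r}(C_{r,\mathbf i+\mathbf e_r}-z_{r,i_r})\,e_{\mathbf i+\mathbf e_r}.
\end{aligned}
\end{equation}
Thus all $x_s$ and $\xi_s$ intertwine the elements $C_{r,\mathbf i}$ at neighbouring indices. The shift by $(4,2)$ changes the sign of $C_{1,\mathbf i}$ and fixes $C_{2,\mathbf i}$.

Put $P_1(C)=\prod_{i=0}^7(C-z_{1,i})$ and $P_2(C)=\prod_{i=0}^1(C-z_{2,i})$. By \eqref{eq:casimir}, the equations $\xi_1^8x_1^8=\xi_2^2x_2^2=0$ imply $P_r(C_{r,\mathbf i})=0$. The $16$ basis elements $x_1^i\xi_1^ix_2^j\xi_2^je_{\mathbf i}$ of $Be_{\mathbf i}$ are polynomials in the $C_{r,\mathbf i}$. Comparing dimensions gives
\[
 Be_{\mathbf i}\cong\CC[C_1]/(P_1)\otimes\CC[C_2]/(P_2).
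\]

\medskip\noindent\emph{Step 3: The trace conditions.}
A functional on $B$, extended by zero, is a trace form exactly if it kills the degree-zero commutators with the $x_r$ and $\xi_r$. The parts of degree $\mathbf e_r$ and $-\mathbf e_r$ are $x_rB$ and $\xi_rB$. So by \eqref{eq:casimir}, the condition is that the components at $\mathbf i$ and $\mathbf i+\mathbf e_r$ agree on all multiples of $C_r-z_{r,i_r}$.

Let $\mathcal T_r$ be the space of families $(\tau_i)$ of functionals on $\CC[C]/(P_r)$ with
\[
 \tau_{i+1}-\tau_i=u_i\ev_{z_{r,i}}\qquad\text{for some }u_i\in\CC.
\]
Here $i\in\ZZ_8$ if $r=1$ and $i\in\ZZ_4$ if $r=2$. The shift by $4$, combined with $C\mapsto-C$, is an involution of $\mathcal T_1$. The shift by $2$ is an involution of $\mathcal T_2$. Write $t_r^\pm$ for the dimensions of their eigenspaces. The trace forms on our direct factor are the fixed vectors in $\mathcal T_1\otimes\mathcal T_2$. They form a space of dimension $t_1^+t_2^++t_1^-t_2^-$.

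\medskip\noindent\emph{Step 4: Counting.}
An eigenvector in $\mathcal T_2$ is given by the four parameters $(\tau_0,u_0,u_1)$, subject to $\tau_2=\pm\tau_0$. So $t_2^-=2$ and $t_2^+=4-|\{z_{2,0},z_{2,1}\}|$. The latter is $3$ if $\kappa_2=1$ and $2$ otherwise. The direct factor therefore contributes $2\dim\mathcal T_1$, plus $t_1^+$ if $\kappa_2=1$.

An element of $\mathcal T_1$ is given by $\tau_0$ and $u_0,\dots,u_7$ with $\sum_iu_i\ev_{z_{1,i}}=0$. A fixed vector is given by $\tau_0$ and $u_0,\dots,u_3$, subject to the condition that $\tau_4$ is the pullback of $\tau_0$ under $C\mapsto-C$. The difference between $\tau_0$ and its pullback runs through the four-dimensional space of functionals that vanish on even polynomials. Hence
\[
 \dim\mathcal T_1=16-|\{z_{1,i}\}_i|,\qquad t_1^+=12-4-|\{z_{1,i}^2\}_i|.
\]

We have $z_{1,i}=z_{1,j}$ exactly if $i=j$ or $\kappa_1\zeta^{i+j+1}=1$, and $z_{1,i+4}=-z_{1,i}$. If $\kappa_1^4=1$, there are four values and two squares, so $(\dim\mathcal T_1,t_1^+)=(12,6)$. If $\kappa_1^4=-1$, there are five values and three squares, so $(\dim\mathcal T_1,t_1^+)=(11,5)$.

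Since $\kappa_1^4=(-1)^n\kappa_2^2$, each case occurs for two of the four orbits. The orbit with $\kappa_2=1$ has $\kappa_1^4=(-1)^n$. The total is thus $2(12+12+11+11)+6=98$ for $n=0$, and $2(12+12+11+11)+5=97$ for $n=1$.
\end{proof}

By Theorem~\ref{thm:HK}, this Hopf algebra has no pair in involution. It therefore has no protected spaces in the sense of \cite{HK}, whereas Theorem~\ref{thm:prot} provides them on every closed oriented surface.

\end{document}
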